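\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}\Large
{\bf The set of critical powers of two-dimensional\\ supercritical growth dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a monotone cellular automaton on $\bZ^2$ in which occupied sites stay occupied and some finite set grows forever. Started from a small density $p$ of occupied sites, it occupies the origin at a time $T$ that lies between two powers of $1/p$. We determine all numbers $\gamma$ for which some such automaton has $T=p^{-\gamma+o(1)}$. They are the numbers $1/2, 2/3, 3/4,\ldots$, together with all $\gamma\ge 1$ that are limits of computable sequences of rationals. In particular, this critical power can be transcendental, or even noncomputable. We also show that it need not exist: $\log T/\log(1/p)$ can oscillate as $p\to0$, and such oscillations occur inside every open interval above $1$, but never below $1$.
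\end{abstract}

\section{Introduction}\label{sec-intro}

Writing about supercritical growth models, the authors of \cite{BBMS} remark that ``the exponent in the critical probability (if it exists) is in general uncomputable.'' This paper asks whether such exponents exist, and which numbers they can be. The usual picture of nucleation suggests simple answers. If growth starts from a nucleus of $k$ nearby sites, each present with probability $p$, then the nearest nucleus is at distance about $p^{-k/2}$. Blanquicett, Gravner, Sivakoff and Wilson \cite{BGSW} showed that a nucleus may instead be assembled from long lines that originate far from each other. This produces many other exponents, all of them rational, as each comes from balancing a power of the distance against a power of $p$. We show that nucleation of lines, in a general growth model, can produce every exponent above $1$ that is not excluded by computability, and can also produce no exponent at all.

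We now define the models. A {\it production\/} $X\to Y$ is a pair of finite nonempty subsets of $\bZ^2$, its {\it input\/} and its {\it output}. A {\it rule\/} is a finite collection of productions. Given the set $\xi_0\subseteq \bZ^2$ of initially {\it occupied\/} sites, let
\begin{equation}\label{eq-rule}
\xi_{t+1}=\xi_t\cup\bigcup\{v+Y:\ v\in\bZ^2,\ X\to Y\text{ is a production},\ v+X\subseteq \xi_t\}.
\end{equation}
These are exactly the $\mathcal U$-bootstrap percolation models of Bollob\'as, Smith and Uzzell \cite{BSU}; the update family $\mathcal U$ consists of the sets $X-y$ with $y\in Y\setminus X$. They include classical bootstrap percolation \cite{CLR,AL} on $\bZ^2$, threshold growth \cite{GG}, and the dynamics of \cite{BGSW}. A rule is {\it supercritical\/} if $\xi_\infty=\bigcup_t\xi_t$ is infinite for some finite $\xi_0$.

Let each site belong to $\xi_0$ independently with probability $p$, and let
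$$T=\inf\{t\ge 0:\0\in\xi_t\}.$$
In the terminology of \cite{BGSW}, $\gamma$ is a {\it lower power\/} if $\prob{T\ge p^{-\gamma+\epsilon}}\to1$ as $p\to0$ for every $\epsilon>0$, and an {\it upper power\/} if $\prob{T\le p^{-\gamma-\epsilon}}\to 1$ for every $\epsilon>0$. Write $\gamma_-$ for the largest lower power and $\gamma_+$ for the smallest upper power. For every supercritical rule, $0<\gamma_-\le\gamma_+<\infty$ by \cite{BSU}. When $\gamma_-=\gamma_+$, the common value $\gamma$ is the {\it critical power}; equivalently, $\log T/\log(1/p)\to\gamma$ in probability. The critical power is {\it pure\/} if both $p^\gamma T$ and its reciprocal are bounded in probability as $p\to0$.

For the planar rules that \cite{BSU} calls critical, the corresponding exponent is understood: $\log T=p^{-\alpha+o(1)}$ for an integer $\alpha$ \cite{BDMS}, which can be computed from the rule \cite{HMe}. Much less is known about supercritical rules. The case of local nuclei goes back to Gravner and Griffeath \cite{GG}. In \cite{BGSW}, the critical power is found for several families of rules with cross-shaped neighborhoods. That paper points out the lack of a general method for proving that the power exists, and asks whether it exists throughout the class considered there. Balister, Bollob\'as, Morris and Smith announce in \cite{BBMS} a reduction from the halting problem, which shows that no algorithm finds the exponent of the critical probability on the torus from a supercritical rule. That statement does not say whether exponents exist, or whether any of them is irrational.

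A real number is {\it limit computable\/} if it is the limit of a sequence of rationals produced by an algorithm. No bound on the rate of convergence is required. Our main result is the following.

\begin{theorem}\label{thm-main}
A real number is the critical power of some supercritical rule on $\bZ^2$ if and only if it belongs to
$$
\left\{\frac m{m+1}: m=1,2,\ldots\right\}\ \cup\ \{\gamma\ge 1:\gamma\text{ is limit computable}\}.
$$
\end{theorem}

Thus $\sqrt2$ and $\pi$ are critical powers, while $3/5$ is not. Another critical power is the noncomputable number $1+\sum 3^{-j}$, where the sum is over those $j\ge1$ for which the $j$th Turing machine halts. The second result settles the existence question for general rules.

\begin{theorem}\label{thm-osc}
There is a supercritical rule on $\bZ^2$ with $\gamma_-=9/8$ and $\gamma_+=7/6$. Moreover, for every nonempty open interval $I\subseteq(1,\infty)$ there is a supercritical rule with $\gamma_-<\gamma_+$ and $\gamma_-,\gamma_+\in I$.
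\end{theorem}

The restriction to $(1,\infty)$ is necessary, by our third result.

\begin{theorem}\label{thm-rigid}
Every supercritical rule on $\bZ^2$ with $\gamma_-<1$ has a pure critical power, equal to $m/(m+1)$ for some integer $m\ge1$.
\end{theorem}

The integer $m$ is identified in Proposition~\ref{prop-single}. The values $m/(m+1)$ are those found in \cite[Proposition 3.1]{BGSW} for the simplest line growth models, so these models already exhaust the possibilities below $1$. Our other examples do not have cross-shaped neighborhoods, and so they do not decide the existence question for the particular class of \cite{BGSW}. They do show that existence cannot follow from monotonicity, locality and supercriticality alone. It does not help to assume that some finite set fills the plane at linear speed, as this holds in all the rules we construct for powers of at least $1$. A planar rule can also be run in each of the parallel planes of $\bZ^d$, so Theorem~\ref{thm-osc} holds in every dimension $d\ge2$.

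The idea of running a Turing machine inside a supercritical rule is due to the authors of \cite{BBMS}; we have not seen the details of their construction. See \cite{STT} for undecidability in nonmonotone growth. The model for a characterization such as Theorem~\ref{thm-main} is the theorem of Hochman and Meyerovitch on entropies of shifts of finite type \cite{HoM}, followed by \cite{Mey,GZ}. The difficulty in our setting is that a rule is monotone, has two states, and commutes with all translations. For a critical power between $1$ and $3/2$, two occupied sites must be enough to start growth. Every site written by a machine is then half of a new nucleus, and overlapping machines corrupt each other.

We therefore confine the machines, and use their collisions as the nucleation mechanism. Here is the simplest case, in a box of size $n$, with $u=np$. About $u^2$ pairs of nearby sites emit horizontal rays along a sparse sublattice. With the help of isolated sites, each ray widens into a wedge of height about $u$, much as in the dynamics with infinite L-shaped diagrams in \cite{BGSW}. About $u^2$ initially occupied sites in each wedge start copies of a Turing machine. A machine can run only inside the wedge, and it is programmed to have written $u^{1+b}$ sites when it runs out of room. If it meets another initially occupied site, a nucleus forms. This first happens when $u^2\cdot u^2\cdot u^{1+b}p\approx 1$, which gives the critical power $1+1/(5+b)$. The program is free to choose $b$, and to vary it with $u$. To reach all powers, we stack several such mechanisms on a chain of sublattices, so that one collision can advance the growth by only one level.

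Section~\ref{sec-prelim} contains conventions and the easy restriction to limit computable numbers. Theorem~\ref{thm-rigid} is proved in Section~\ref{sec-rigid}. We build the machines in Section~\ref{sec-diagrams} and two types of rules in Section~\ref{sec-rules}. The first type, analyzed in Section~\ref{sec-I}, gives the powers in $(1,4/3)$ and, apart from multiples of $1/2$, those above $3/2$. The second, analyzed in Section~\ref{sec-II}, gives the powers in $[4/3,3/2)$. Section~\ref{sec-proofs} completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-osc}, and Section~\ref{sec-open} lists open problems.

\section{Preliminaries}\label{sec-prelim}

We write $v=(v_1,v_2)$ for sites, and identify an integer $x$ with the site $(x,0)$. Initially occupied sites are {\it black}. A {\it strip of height $h$\/} is a set $\bZ\times[y,y+h]$, and $B_n=[-n,n]^2$. In the dynamics {\it restricted\/} to a set $J$, sites outside $J$ are never occupied. A subset of $J$ is {\it inert in $J$\/} if these dynamics add nothing to it. By monotonicity, an inert set contains everything generated by its subsets. Constants in $\cO(\cdot)$ and $\Theta(\cdot)$ may depend on the rule. {\it With high probability\/} means with probability tending to $1$ as $p\to0$.

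Fix an integer $R\ge1$ that bounds the $\ell^\infty$-diameter of $X\cup Y$ for all productions. Influence travels at most distance $R$ per step, so if $T\le n/R$, then the origin is also occupied by the dynamics restricted to $B_n$. We will often use without comment that, among $j$ independent events of probability at least $r$, at least one occurs with probability at least $\frac12\min(1,jr)$.

\begin{lemma}\label{lem-lc}
Every critical power is limit computable.
\end{lemma}

\begin{proof}
For $j\ge2$, let $t_j$ be the least $t\ge1$ such that $\prob{T\le t}\ge1/2$ when $p=1/j$. It is finite for large $j$ since the critical power exists, and hence for all $j$ by monotonicity. The event $\{T\le t\}$ depends only on $\xi_0\cap B_{Rt}$, so $t_j$ can be found by a finite search. The numbers $\log t_j/\log j$ converge to the critical power, and so do their rational approximations to within $1/j$.
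\end{proof}

\begin{lemma}\label{lem-half}
For every integer $k\ge1$, the number $k/2$ is a critical power.
\end{lemma}

\begin{proof}
Take the single production $X\to X+\{-1,0,1\}^2$, with $X=\{1,\ldots,k\}$. If $n^2p^k\to0$, then with high probability $B_n$ contains no black translate of $X$ and the origin is not black, so $T>n/R$. If $n^2p^k\to\infty$, then with high probability $B_n$ contains such a translate, which reaches the origin in $\cO(n)$ steps.
\end{proof}

\section{Powers below 1}\label{sec-rigid}

Suppose that a single occupied site is not inert: the set $\{\0\}$ occupies some $w\ne\0$ in one step. An automorphism of the group $\bZ^2$, applied to the rule, does not change the law of $T$, so we may assume that $w=(d,0)$ with $d\ge1$. Sets invariant under translation by $w$ remain so under (\ref{eq-rule}). Thus the rule induces dynamics on the cylinder
$$G=\bZ^2/\bZ w=(\bZ/d\bZ)\times\bZ.$$
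Write $[A]$ for the set eventually generated by $A\subseteq G$. Let $m$ be the least size of a finite set $A$ for which $[A]$ is infinite, with $m=\infty$ if there is no such set.

\begin{lemma}\label{lem-cyl}
There is a constant $D$ such that, for every finite $A\subseteq G$ with $|A|<m$, each point of $[A]$ is within vertical distance $D$ of $A$.
\end{lemma}

\begin{proof}
Let $m<\infty$. By induction on $j<m$, we find a constant $D_j$ that works for $|A|\le j$, starting with $D_0=0$. If $A$ splits into two nonempty parts at vertical distance greater than $2D_{j-1}+R$, then the parts evolve without interaction, and $D_{j-1}$ works for $A$. Up to translation, only finitely many sets of size $j$ do not split in this way, and each generates a finite set. This gives $D_j$.

Let $m=\infty$. No production has an output site strictly above all of its input, or strictly below it, since otherwise $R+1$ consecutive full rows of $G$ would grow forever. Given $A$, fill all rows that meet $A$, and all rows between two such rows at distance at most $R$. The result is inert, so $D=R$ works.
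\end{proof}

\begin{prop}\label{prop-single}
If a single site is not inert, the rule has pure critical power $m/(m+1)$, interpreted as $1$ when $m=\infty$.
\end{prop}

\begin{proof}
We begin with the upper bound. If $-jw$ is black for some $j\ge0$, then $T\le j$. This suffices when $m=\infty$. Let $m<\infty$, and fix $A\subseteq G$ with $|A|=m$ and $[A]$ infinite. After $n$ steps, $A$ has generated at least $n$ points $g$. For each of them, $A-g$ generates the zero of $G$ within $n$ steps. Among these translates of $A$ we can choose at least $n/m^2$ that are pairwise disjoint.

Call a point of $G$ {\it good\/} if its preimage in $\bZ^2$ has a black site with first coordinate in $[-2Rn,-Rn]$. By time $3Rn$, this preimage is occupied in all the columns $[-Rn,Rn]$. If all points of one of the chosen translates are good, the origin is therefore occupied after $n$ more steps. Points are good independently, with probability $\Theta(np)$ when $np\le1$. So, for some $c>0$,
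\begin{equation}\label{eq-single-up}
\prob{T>4Rn}\le \exp\left(-cn(np)^m\right).
\end{equation}

For the lower bound, let $A^*$ be the image of $\xi_0\cap B_n$ in $G$. It is contained in $2n+1$ rows, and contains their points independently with probability at most $3np$. If $T\le n/R$, then $[A^*]$ contains the zero of $G$. Split $A^*$ into groups at all vertical gaps greater than $2D+R$. If every group has fewer than $m$ points, the groups evolve without interaction by Lemma~\ref{lem-cyl}, and $A^*$ must have a point within vertical distance $D$ of zero. Otherwise, $A^*$ has $m$ points in a bounded number of consecutive rows. Hence
\begin{equation}\label{eq-single-low}
\prob{T\le n/R}=\cO\left(np+n(np)^m\right),
\end{equation}
where the second term is absent if $m=\infty$. Take $n=\lceil\lambda p^{-m/(m+1)}\rceil$, with $\lambda$ large in (\ref{eq-single-up}) and small in (\ref{eq-single-low}).
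\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
If a single site is inert, then $T\le n/R$ requires either a black origin or two black sites in $B_n$ within distance $R$. This has probability $\cO(p+n^2p^2)$, so $\gamma_-\ge1$. Thus $\gamma_-<1$ implies that Proposition~\ref{prop-single} applies, with $m<\infty$.
\end{proof}

Each finite $m$ occurs, for example for the rule
\begin{equation}\label{eq-discrete}
\{\0\}\to\{(1,0)\},\qquad \{(0,1),\ldots,(0,m)\}\to\{\0\}.
\end{equation}

\section{Diagrams with prescribed growth}\label{sec-diagrams}

Call a sequence $(b_j)_{j\ge1}$ of rationals {\it admissible\/} if
\begin{itemize}
\item $b_j$ can be computed in time polynomial in $j$;
\item its values lie in a compact subset of $(0,1]$, or in a compact subset of $[1,\infty)$; and
\item $\max_{j\le i\le 2j}|b_i-b_j|\to0$ as $j\to\infty$.
\end{itemize}
For real $x\ge2$, write $b(x)=b_{\lceil\log_2x\rceil}$. By the last condition,
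\begin{equation}\label{eq-slow}
b(x)-b(y)\to0\quad\text{if $x,y\to\infty$ and $\log x=\Theta(\log y)$.}
\end{equation}

\begin{lemma}\label{lem-adm}
Every limit computable $b>0$ is the limit of an admissible sequence. If $b'<b''$ are rationals, both in $(0,1]$ or both in $[1,\infty)$, then some admissible sequence in $[b',b'']$ takes each of the values $b'$ and $b''$ infinitely often.
\end{lemma}

\begin{proof}
Choose a closed interval with rational endpoints that contains $b$ and lies in $(0,1]$ or in $[1,\infty)$. Run a Turing machine that lists approximations to $b$ for $j$ steps. Take its last complete output, or $1$ if there is none, and let $b_j$ be the nearest point of the interval. This proves the first claim. For the second, let $\beta_0,\beta_1,\ldots$ travel back and forth between $b'$ and $b''$, making its $r$th trip in $r$ equal steps, and put $b_j=\beta_{\lfloor\log_2j\rfloor}$.
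\end{proof}

A {\it diagram\/} consists of a set $\Delta\subseteq\{0,1,\ldots\}^2$ of {\it cells}, with $\0\in\Delta$, a labeling $\sigma:\Delta\to\Sigma$ by a finite alphabet, and, for each cell $c\ne\0$, a nonempty set $P(c)\subseteq\Delta$ of {\it parents\/} at $\ell^\infty$-distance $1$ from $c$. We require the following.
\begin{enumerate}
\item[(D1)] Moving repeatedly from a cell to any of its parents leads from $c$ to $\0$ in at most $\|c\|_\infty$ steps.
\item[(D2)] Let $c\ne\0$ be a cell and $z\in\bZ^2$. If $P(c)+z\subseteq\Delta$ and $\sigma(c'+z)=\sigma(c')$ for all $c'\in P(c)$, then $c+z$ is a nonzero cell, $\sigma(c+z)=\sigma(c)$, and $P(c+z)=P(c)+z$.
\end{enumerate}
Let $\Delta[h]$ be the set of cells which, together with all their ancestors, have second coordinate at most $h$. This is the part of the diagram that can be built without going above row $h$. Let $\ell(h)$ be one plus the largest first coordinate of a cell in $\Delta[h]$.

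\begin{lemma}\label{lem-diagram}
For every admissible sequence there is a diagram such that, as $h\to\infty$,
$$\ell(h)=h^{b(h)+o(1)},\qquad |\Delta[h]|=h^{1+b(h)+o(1)}.$$
\end{lemma}

\begin{proof}
Put $\theta_j=\min(b_j,1/b_j)$. This is an admissible sequence in $[\theta_*,1]$ for some $\theta_*>0$, and we define $\theta(x)$ as we did $b(x)$.

\medskip\noindent{\it Step 1. A clock.}
Consider a Turing machine with tape positions $0,1,\ldots$, which starts at position $0$ and works in epochs $j=1,2,\ldots$. In epoch $j$ it computes $a_j=\lfloor j\theta_j\rfloor$ and then increments a binary counter $2^j$ times. After each of the first $2^{a_j}$ increments it returns to position $0$ and passes through a special state; call this a {\it tick}. Epoch $j$ uses polynomially many positions in $j$ and takes $2^{j+o(j)}$ steps. If time $t$ falls in epoch $j$, then $j\sim\log_2t$, and the number $g(t)$ of ticks so far satisfies
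$$2^{a_{j-1}}\le g(t)\le\sum_{i\le j}2^{a_i}.$$
Here $a_i\le j\theta_j$ for $i\le\theta_*j$, while $\theta_i=\theta_j+o(1)$ uniformly for $\theta_*j<i\le j$. So $g(t)=t^{\theta(t)+o(1)}$.

\medskip\noindent{\it Step 2. A one-dimensional automaton.}
Represent the machine in the usual way as a cellular automaton on $\bZ$ with radius $1$, and add a second track. On this track each position is empty or full, and may carry a token. Initially all are empty and carry no token. Each tick puts a token at position $0$. In one step, a token at a full position moves one unit to the right, while a token at an empty position disappears and makes that position full. The $i$th token fills position $i-1$, which happens $i$ steps after its release. So the number of full positions at time $t$ is between $g(\lfloor t/2\rfloor)$ and $g(t)$.

Give a position the {\it blank\/} state if it has not been visited by the head, is empty, and has no token. The nonblank positions at time $t$ form an interval $[0,w(t)]$, where
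$$w(0)=0,\qquad w(t+1)-w(t)\in\{0,1\},\qquad w(t)=t^{\theta(t)+o(1)}.$$

\medskip\noindent{\it Step 3. Its space-time diagram.}
Take as cells the pairs $(x,t)$ with $0\le x\le w(t)$. Label $(x,t)$ by the triple of states of $x-1,x,x+1$ at time $t$. The parents of $(x,t+1)$ are the cells among $(x-1,t),(x,t),(x+1,t)$. Then (D1) is clear. The labels of the parents determine all five states of $x-2,\ldots,x+2$ at time $t$. Indeed, if a parent is missing on one side, then a label shows a blank on that side, and all positions beyond this blank are blank. The same deduction applies to any translate of the set of parents that consists of cells with the same labels. The five states determine that the child is a cell, its label, and its set of parents. This proves (D2). Both properties survive exchanging the two coordinates.

\medskip\noindent{\it Step 4. Growth.}
As $|\Delta[h]|\le(h+1)\ell(h)$, it suffices to bound $\ell(h)$ from above and $|\Delta[h]|$ from below. If all $b_j\le1$, use the diagram of Step 3. Then $\ell(h)=w(h)+1$ and $|\Delta[h]|\ge (h/2)w(\lfloor h/2\rfloor)$, as required.

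Otherwise all $b_j\ge1$, and we exchange the coordinates, so that time runs horizontally. Let $\tau$ be the first time at which $w(\tau)=h+1$. By (\ref{eq-slow}), $\tau=h^{b(h)+o(1)}$. Every cell with time $t<\tau$ is in $\Delta[h]$, so $|\Delta[h]|\ge(\tau/2)w(\lfloor\tau/2\rfloor)=h^{1+b(h)+o(1)}$. Every cell with position $x\le h$ and time $t>\tau+h$ descends from the cell with position $h+1$ and time $\tau$. So $\ell(h)\le\tau+h+1=h^{b(h)+o(1)}$.
\end{proof}

\section{Two types of rules}\label{sec-rules}

\subsection{Definitions}

Fix an admissible sequence, a diagram given by Lemma~\ref{lem-diagram}, and an integer $q\ge1$. A rule of {\it type I\/} has one more integer parameter $k\ge2$, and we put $s=k$. For a rule of {\it type II}, put $k=4$ and $s=2$. In both cases, $s$ will be the number of sites needed to start growth.

Choose an integer $N\ge8$ and pairwise disjoint subsets $S$, $F$ and $E_a$, $a\in\Sigma$, of $\{4,\ldots,N-1\}$ with
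$$|S|=|F|=s-1,\qquad |E_a|=s.$$
The set $E_a$ will encode the label $a$, the set $S$ will start a machine, and $F$ will make it fire. For $0\le i\le q$, let
$$d_i=N^{q-i},\qquad \Lambda_i=d_i\bZ\times\bZ,$$
so that $\Lambda_0\subset\cdots\subset\Lambda_q=\bZ^2$. Put $L=d_0$ and $K=kL$, and define
$$W_i=d_i\bZ\cap[-K,0),\qquad \phi(x,y)=(Kx,y).$$
Recall that sets of integers lie in row $0$. The sets $W_i$ increase with $i$, and $W_i$ is a union of translates of $W_0$, one in each coset of $\Lambda_0$ in $\Lambda_i$. Finally, let $V=W_0$ for type I and $V=\{-4L,-2L\}$ for type II. A {\it seed\/} is a translate of $V$. It consists of $s$ sites in one row and in one coset of $\Lambda_0$.

Rules of both types have the productions
\begin{align}
V&\to\{\0\},\tag{R1}\\
W_0\cup\{(0,1)\}&\to W_0+(K,1),\tag{R2}\\
W_q&\to W_q+\{-1,0,1\}^2.\tag{R3}
\end{align}
The first makes rays and the second widens them. By the third, a translate of $W_q$ spreads over the plane at linear speed, so the rules are supercritical.

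A rule of type I has, in addition, the following productions of {\it level\/} $i$, for each $0\le i<q$:
\begin{align}
W_i\cup d_{i+1}S&\to d_{i+1}E_{\sigma(\0)},\tag{S$_i$}\\
W_i\cup\bigcup_{c'\in P(c)}\left(\phi(c'-c)+d_{i+1}E_{\sigma(c')}\right)&\to d_{i+1}E_{\sigma(c)}\qquad(c\in\Delta\setminus\{\0\}),\tag{C$_i$}\\
W_i\cup d_{i+1}(E_a\cup F)&\to W_{i+1}+K\qquad(a\in\Sigma).\tag{F$_i$}
\end{align}
There are only finitely many distinct productions (C$_i$), as there are finitely many labeled patterns of parents. Where a coset of $\Lambda_i$ is occupied, (S$_i$) and (C$_i$) draw a copy of the diagram on other cosets of $\Lambda_i$, and (F$_i$) passes to the next level.

For type II, let $M=V+\{d_1,3d_1\}$. The rule consists of (R1)--(R3), (C$_0$), (F$_0$), and
\begin{align}
M&\to W_0+K,\tag{M}\\
M\cup W_0\cup d_1S&\to d_1E_{\sigma(\0)},\tag{S$'$}\\
W_i\cup(V+d_{i+1})&\to W_{i+1}+K\qquad(1\le i<q).\tag{U$_i$}
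\end{align}
Here a wedge needs two rays in the same row, and machines start only along these rays.

The following properties are read off from the definitions.
\begin{enumerate}
\item[(P1)] Every input contains a seed. Except in (R2) and (R3), the output lies in $[0,\infty)\times\{0\}$ and the input contains a seed in $(-\infty,0)\times\{0\}$. In every production, each input site is at most one row away from each output site.
\item[(P2)] Let $0\le i\le q$, with $i\ge1$ for type II. Every production either has $W_i$ in its input, or has both its input and its output in $\Lambda_i$.
\end{enumerate}

Let $J$ be a strip. A set $A\subseteq J$ {\it reaches level $i$ in $J$\/} if the dynamics restricted to $J$ and started from $A$ eventually occupy a translate of $W_i$. This implies that $A$ reaches all lower levels.

\begin{lemma}\label{lem-coset}
Let $i$ be as in {\rm(P2)}. If $A$ reaches level $i$ in $J$, then so does its intersection with some coset of $\Lambda_i$.
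\end{lemma}

\begin{proof}
By (P2), the cosets of $\Lambda_i$ evolve separately until the first translate of $W_i$ appears. This translate lies in one of the cosets.
\end{proof}

In the rest of this section and in Sections~\ref{sec-I} and~\ref{sec-II}, we let $p\to0$ {\it along a sequence on which $b(1/p)$ converges}, and we call the limit $b$. We always take
$$n=\lceil p^{-x}\rceil,\qquad u=np,$$
for a fixed $x>1$. For a height $h$, we write $D=D(h)=K(\ell(h)+10)$. By Lemma~\ref{lem-diagram} and (\ref{eq-slow}),
\begin{equation}\label{eq-sizes}
D=u^{b}p^{o(1)},\qquad |\Delta[h]|=u^{1+b}p^{o(1)}\qquad\text{whenever }h=\Theta(u).
\end{equation}

\subsection{The height of a wedge}

The next two lemmas say that wedges reach height of order $u$, and no more. Let $Z_j=[jn,(j+1)n)\times\bZ$.

\begin{lemma}\label{lem-flood}
Let $h=\lfloor u/(8L)\rfloor$, fix $j\ge1$, and let $0\le v_1\le jn$. There is an event of probability $1-o(1)$, uniformly in $v$, which depends only on the black sites of $Z_j$ in the rows $[v_2,v_2+2h]$, and on which the following holds. If $v+W_i$ is occupied at time $t$, then by time $t+\cO(n)$ so are all sites of $v+\Lambda_i$ in
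$$[(j+1)n-K,(j+2)n]\times[v_2,v_2+2h].$$
\end{lemma}

\begin{proof}
It suffices to treat one of the boundedly many cosets of $\Lambda_0$ in $v+\Lambda_i$. This coset contains an occupied translate of $W_0$ in row $v_2$. By (R1), it extends to a ray in the coset, whose tip moves right by at least $L$ per step. Starting at column $jn$, find the first black site of the coset in row $v_2+1$. When the ray reaches it, (R2) creates a translate of $W_0$ beginning at this site, and hence a new ray. Move $K$ columns to the right and repeat in the next row.

Each row moves us right by at most $K$ plus $L$ times a geometric random variable with mean $1/p$, and these variables are independent. As $h\to\infty$ and $2hL/p\le n/4$, Chebyshev's inequality shows that, with high probability, $2h$ rows use at most $n/2$ columns. On this event the rays cover the required sites in $\cO(n)$ steps.
\end{proof}

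\begin{lemma}\label{lem-confine}
Assume that $nup^s\le p^\eta$ for some $\eta>0$. There is an integer $h=\Theta(u)$ for which the following holds with high probability. If $T\le n/R$, then there is a strip $J$ of height at most $h$ such that $\xi_0\cap B_n\cap J$ reaches level $q$ in $J$.
\end{lemma}

\begin{proof}
Run the dynamics restricted to $B_n$, without (R3), until they stop. Call a row of $B_n$ {\it seeded\/} if it contains a black seed. Call it {\it active\/} if it is seeded or contains an occupied site that is not black.

Suppose that row $y$ is active but not seeded, and let $x_y$ be the first coordinate of its leftmost occupied nonblack site. Every occupied seed in this row contains a nonblack site. By (P1), the site $(x_y,y)$ must therefore have been created by (R2). The input of that production consists of a site $(z_y,y)$ with $z_y<x_y$, which must be black, and a translate of $W_0$ in row $y-1$, strictly to the left of column $z_y$. So row $y-1$ is active. If it is not seeded either, then $z_{y-1}<x_{y-1}<z_y$.

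Let $H=\lceil20u\rceil$. The probability that some $H$ consecutive rows of $B_n$ contain black sites, one in each row, with increasing first coordinates is at most
$$(2n+1)\binom{2n+1}{H}p^H\le 3n(3e/20)^H\to0.$$
Assume that there are no such sites. Then, for every active row $y$, one of the rows $y-H+1,\ldots,y$ is seeded.

Rows are seeded independently, with probability $\cO(np^s)$. So row $0$ is active with probability $o(1)+\cO(Hnp^s)=o(1)$, and with high probability the origin is not occupied. Further, for a fixed integer $C$, any $CH$ consecutive active rows include $C$ seeded rows. The probability that some $CH$ consecutive rows of $B_n$ include $C$ seeded rows is $\cO(n(Hnp^s)^C)$, which tends to $0$ if $C$ is large. So with high probability every interval of active rows has fewer than $CH$ rows.

Suppose that these events hold and $T\le n/R$. The final configuration must contain a translate of $W_q$, or else it would be inert in $B_n$ for the full rule. This translate lies in an active row. Take the maximal interval of active rows around it, add one row on each side, and let $J$ be the corresponding strip. No new site is ever occupied in the two added rows. By the last assertion of (P1), sites outside $J$ play no part in creating the translate. The lemma follows with $h=CH$.
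\end{proof}

\subsection{Isolated machines}

A {\it $j$-cluster\/} is a set of $j$ sites in one row with diameter at most $K$. The next lemma is deterministic. It shows that machines with no other cluster nearby only draw their diagrams.

\begin{lemma}\label{lem-machines}
Let $0\le i<q$, with $i=0$ for type II, and write $d=d_{i+1}$. Let $J$ be a strip of height at most $h$, let $A'\subseteq J\setminus\Lambda_i$, and let $Q\subseteq J\cap\Lambda_i$. Assume that $A'$ contains no $s$-cluster. Assume also that, for each $v\in Q$, the set $v+dS$ is contained in $A'$ and is the only $(s-1)$-cluster of $A'$ in the columns $[v_1-D,v_1+D]$. Then there is a set $\Omega'$, with $A'\subseteq\Omega'\subseteq J\setminus\Lambda_i$, such that:
\begin{enumerate}
\item[{\rm(a)}] $v+dE_{\sigma(\0)}\subseteq\Omega'$ for all $v\in Q$, and $\Omega'\setminus A'\subseteq\bigcup_a(\Lambda_i+dE_a)$;
\item[{\rm(b)}] $\Omega'$ contains no seed;
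\item[{\rm(c)}] for $v\in J\cap\Lambda_i$, the set $\Lambda_i\cup\Omega'$ does not contain the translate by $v$ of an input of {\rm(F$_i$)};
\item[{\rm(d)}] for $v\in J\cap\Lambda_i$, if $\Lambda_i\cup\Omega'$ contains the translate by $v$ of an input of {\rm(C$_i$)}, then $\Omega'$ contains the translate by $v$ of the corresponding output.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in Q$, let $h_v\le h$ be the distance from $v$ to the top row of $J$, and define the {\it machine}
$$\cM_v=\bigcup_{c\in\Delta[h_v]}\left(v+\phi(c)+dE_{\sigma(c)}\right).$$
Let $\Omega'=A'\cup\bigcup_{v\in Q}\cM_v$. Then (a) holds. We will repeatedly use that $\phi$ takes values in $\Lambda_0$, and that $0,d,\ldots,(N-1)d$ are distinct modulo $\Lambda_i$.

The machine $\cM_v$ lies in the columns $[v_1,v_1+K\ell(h)]$. By the assumption on $Q$ and the definition of $D$, distinct machines are at horizontal distance at least $9K$. Moreover,
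\begin{equation}\label{eq-alone}
\text{$v+dS$ is the only $(s-1)$-cluster of $A'$ with a site within distance $K$ of $\cM_v$.}
\end{equation}

To prove (b), note that a seed has diameter less than $K$. Two sites of a machine in the same row and the same coset of $\Lambda_0$ differ by a multiple of $K$. So a seed in $\Omega'$ contains at most one site of a machine. It contains at least one, as $A'$ has no $s$-cluster. By (\ref{eq-alone}), its other $s-1$ sites form the set $v+dS$. But no site of $v+dS$ is congruent to a site of $\cM_v$ modulo $\Lambda_i$, a contradiction.

Next, suppose that $z\in\Lambda_i$ and $z+dE_a\subseteq\Omega'$. This set is an $s$-cluster, so one of its sites lies in a machine $\cM_{v'}$. Comparing residues modulo $\Lambda_i$, we find that
\begin{equation}\label{eq-genuine}
z=v'+\phi(c)\quad\text{for some $c\in\Delta[h_{v'}]$ with $\sigma(c)=a$.}
\end{equation}
If also $z+dF\subseteq\Omega'$, then $z+dF\subseteq A'$ by (a), contrary to (\ref{eq-alone}). This proves (c).

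For (d), consider the production that belongs to a cell $c$. Apply (\ref{eq-genuine}) to $z=v+\phi(c'-c)$ for each $c'\in P(c)$. The machines are far apart, so $v'$ is the same for all $c'$. As $\phi$ is linear and injective, there is a vector $y$ such that $v=v'+\phi(c+y)$, and each $c'+y$ is a cell of $\Delta[h_{v'}]$ with label $\sigma(c')$. By (D2), $c+y$ is a cell with label $\sigma(c)$ and with exactly these parents. Since $v\in J$, it belongs to $\Delta[h_{v'}]$. So $v+dE_{\sigma(c)}\subseteq\cM_{v'}$.
\end{proof}

\section{Rules of type I}\label{sec-I}

\begin{prop}\label{prop-I}
Consider a rule of type I, and let
\begin{equation}\label{eq-gamma-I}
\gamma=\frac{k(2q+1)+qb}{3q+2+qb}.
\end{equation}
If $0<2\gamma-k<q/(q+1)$, then $\log T/\log(1/p)\to\gamma$ in probability along the chosen sequence.
\end{prop}

Put
$$\nu=n^2p^k,\qquad \kappa=nu^{2+b}p^{2k-2}=\nu^2u^b/n.$$
Here $\nu$ is the order of the number of black seeds in $B_n$, and $\kappa$ will be the cost of gaining one level. The product $\nu\kappa^q$ is of order $1$ when $x=\gamma$. It tends to infinity as a power of $1/p$ when $x>\gamma$, and to $0$ as a power of $p$ when $x<\gamma$. At $x=\gamma$ we have $\nu=\Theta(p^{k-2\gamma})$ and $\kappa=\Theta(\nu^{-1/q})$. So the hypothesis gives $\gamma>1$, and provides an $\eta>0$ such that
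\begin{equation}\label{eq-margins}
1/\nu\le p^\eta,\qquad \kappa\le p^\eta,\qquad \nu p\le\kappa
\end{equation}
for all $x$ close enough to $\gamma$ and all small $p$. We only need to consider such $x$. The proposition then follows from Lemmas~\ref{lem-I-up} and~\ref{lem-I-low}.

\subsection{Upper bound}

\begin{lemma}\label{lem-I-up}
If $x>\gamma$ is close enough to $\gamma$, then $T=\cO(n)$ with high probability.
\end{lemma}

\begin{proof}
Let $h=\lfloor u/(8L)\rfloor$. We describe an attempt to occupy a translate of $W_q$ in $\cO(n)$ steps, using only black sites in the rows $[0,(2q+1)h)$. First we look for a black seed in $[0,n)\times[0,h)$. There is one with probability $\Theta(nhp^k)=\Theta(\nu p)$.

Stages $i=0,\ldots,q-1$ follow. At the start of stage $i$, we have a translate $v+W_i$ which is occupied by time $\cO(n)$, with $0\le v_1\le(2i+2)n$ and $0\le v_2<(2i+1)h$. No site in or to the right of $Z_{2i+2}$ has been inspected. We require the event of Lemma~\ref{lem-flood} with $j=2i+2$. Then we cut $\lfloor n/(2D)\rfloor$ disjoint blocks of $2D$ consecutive columns out of $Z_{2i+3}$. By (\ref{eq-sizes}) and (\ref{eq-margins}),
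$$D/n=p^{o(1)}\kappa/\nu^2\to0,$$
and both $Dhp^{k-1}$ and $|\Delta[h]|p^{k-1}$ equal $p^{o(1)}\kappa/\nu$, which tends to $0$.

In the left half of a block, look for a site $v'\in v+\Lambda_i$ in the rows $[v_2,v_2+h]$ such that $v'+d_{i+1}S$ is black. There are $\Theta(Dh)$ candidates, and the corresponding sets are disjoint. So we find such a site with probability $\Theta(Dhp^{k-1})$. Take the first one in some fixed order. By (S$_i$), (C$_i$) and (D1), all the sets $v'+\phi(c)+d_{i+1}E_{\sigma(c)}$ with $c\in\Delta[h]$ are occupied after $\cO(D+h)$ more steps. The sets
$$v'+\phi(c)+d_{i+1}F,\qquad c\in\Delta[h],$$
lie in the block, are pairwise disjoint, and have not been inspected. One of them is black with probability $\Theta(|\Delta[h]|p^{k-1})$. In this case (F$_i$) occupies a translate of $W_{i+1}$, located as required for the next stage.

The blocks are independent. Given the earlier stages, stage $i$ therefore succeeds with probability at least a constant times
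$$nh|\Delta[h]|p^{2k-2}=\kappa p^{o(1)}.$$
The whole attempt succeeds with probability at least $\nu\kappa^qp^{1+o(1)}$. Make $\lceil1/p\rceil$ independent attempts in consecutive disjoint strips, all within distance $\cO(n)$ of the origin. As $x>\gamma$, one of them succeeds with high probability. Then (R3) occupies the origin in $\cO(n)$ more steps.
\end{proof}

\subsection{Lower bound}

Given $h$, an {\it accident\/} is either a $k$-cluster, or a union of two distinct $(k-1)$-clusters that is contained in $2D+1$ consecutive columns. Each new level needs an accident of its own.

\begin{lemma}\label{lem-I-witness}
Let $0\le i\le q$. If $A$ reaches level $i$ in a strip $J$ of height at most $h$, then $A$ contains a seed and $i$ accidents, all pairwise disjoint.
\end{lemma}

\begin{proof}
A set without a seed is inert, which proves the case $i=0$. Assume the claim for some $i<q$, and let $A$ reach level $i+1$. By Lemma~\ref{lem-coset}, we may translate $A$ so that $A\cap\Lambda_i$ reaches level $i$. This set contains a seed and $i$ accidents, all disjoint. It remains to find an accident in $A'=A\setminus\Lambda_i$.

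Suppose that there is none. Then Lemma~\ref{lem-machines} applies with $Q=\{v\in\Lambda_i:v+d_{i+1}S\subseteq A'\}$. Let
$$\Omega=(J\cap\Lambda_i)\cup\Omega'\supseteq A.$$
By (b), every seed in $\Omega$ lies in $\Lambda_i$. In particular, $\Omega$ contains no translate of $W_{i+1}$, since such a translate has seeds in several cosets of $\Lambda_i$. We obtain a contradiction by checking that $\Omega$ is inert in $J$.

Neither (R3) nor a production of level above $i$ can be applied, as their inputs contain $W_{i+1}$. The productions (R1), (R2) and those of level below $i$ have input and output in $\Lambda_i$, and their inputs contain seeds. So they can only be applied inside $\Lambda_i$, where they add nothing. A production of level $i$ has $W_i$ in its input, so it can only be applied when translated by some $v\in J\cap\Lambda_i$. For (S$_i$), part (a) shows that $v\in Q$ and that the output is already in $\Omega$. Parts (c) and (d) deal with (F$_i$) and (C$_i$).
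\end{proof}

\begin{lemma}\label{lem-I-low}
If $x<\gamma$ is close enough to $\gamma$, then $T>n/R$ with high probability.
\end{lemma}

\begin{proof}
As $nup^k=\nu p\le p^\eta$, we may take $h$ from Lemma~\ref{lem-confine}. By that lemma and Lemma~\ref{lem-I-witness}, it suffices to show that $B_n$ is unlikely to contain a black seed and $q$ black accidents, all disjoint and within $h$ rows of the seed.

If the two clusters in an accident overlap, their union has bounded diameter and at least $k$ sites. So the expected number of black accidents in $2h+1$ given rows of $B_n$ is
$$\cO\left(nhp^k+nDh^2p^{2k-2}\right)\le \kappa p^{o(1)},$$
by (\ref{eq-sizes}) and (\ref{eq-margins}). Disjoint sets are black independently. The expected number of the configurations in question is thus at most $\nu\kappa^qp^{o(1)}$, which tends to $0$.
\end{proof}

\section{Rules of type II}\label{sec-II}

\begin{prop}\label{prop-II}
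Consider a rule of type II, and let
\begin{equation}\label{eq-gamma-II}
\gamma=1+\frac{q+1}{2q+3+b}.
\end{equation}
If $b\le1/q$, then $\log T/\log(1/p)\to\gamma$ in probability along the chosen sequence.
\end{prop}

In this section, put
$$\mu=u^3p\,(u^2p)^{q-1},\qquad\kappa=u^{2+b}p.$$
The product $\mu\kappa=u^{2q+3+b}p^{q+1}$ is of order $1$ when $x=\gamma$. The hypothesis is equivalent to $\gamma-1\ge q/(2q+1)$. So at $x=\gamma$ we have $\mu\ge1$, and consequently $\kappa=\cO(1)$. Since $b>0$, there is an $\eta>0$ such that
\begin{equation}\label{eq-margins-II}
u^2p\le p^\eta,\qquad u^{1+b}p\le p^\eta
\end{equation}
for all $x$ close enough to $\gamma$ and all small $p$. If $x>\gamma$, both $\mu$ and $\mu\kappa$ tend to infinity as powers of $1/p$. If $x<\gamma$, then $\mu\kappa$ tends to $0$ as a power of $p$. The proposition follows from Lemmas~\ref{lem-II-up} and~\ref{lem-II-low}.

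\subsection{Upper bound}

\begin{lemma}\label{lem-II-up}
If $x>\gamma$ is close enough to $\gamma$, then $T=\cO(n)$ with high probability.
\end{lemma}

\begin{proof}
We organize an attempt as in Lemma~\ref{lem-I-up}, with the same $h$. First we look for a row $y\in[0,h)$ in which each of the sets $(d_1+2L\bZ)\times\{y\}$ and $(3d_1+2L\bZ)\times\{y\}$ has a black seed in $Z_0$. There is such a row with probability $\Theta(h(np^2)^2)=\Theta(u^3p^2)$. By (R1), for every $v=(v_1,y)$ with $v_1\in2L\bZ$ and $v_1\ge n+K$, the set $v+M$ is then occupied by time $\cO(v_1)$. By (M), a translate of $W_0$ is occupied in $\Lambda_0\cap Z_1$, in row $y$.

In stage $0$ we apply Lemma~\ref{lem-flood} in $Z_2$ and cut $Z_3$ into blocks of $2D$ columns. A machine is now started by (S$'$), so the candidates $v'$ in a block are the $\Theta(D)$ sites of $2L\bZ\times\{y\}$ in its left half. The rest of the stage is unchanged. By (\ref{eq-sizes}) and (\ref{eq-margins-II}), the quantities $D/n$, $Dp$ and $|\Delta[h]|p$ tend to $0$. So a block succeeds with probability $\Theta(Dp\cdot|\Delta[h]|p)$, and the stage succeeds with probability at least a constant times
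$$\min\left(1,n|\Delta[h]|p^2\right)=\min(1,\kappa)\,p^{o(1)}.$$

In stage $i$, for $1\le i<q$, we start from $v+W_i$ and apply Lemma~\ref{lem-flood} in $Z_{2i+2}$. Then we look for a site $v'\in v+\Lambda_i$, in the middle third of $Z_{2i+3}$ and in the rows $[v_2,v_2+2h]$, such that $v'+V+d_{i+1}$ is black. We find one with probability $\Theta(nhp^2)=\Theta(u^2p)$, and then (U$_i$) completes the stage.

An attempt thus succeeds with probability at least $\min(\mu,\mu\kappa)p^{1+o(1)}$. With high probability one of $\lceil1/p\rceil$ independent attempts succeeds, and (R3) finishes the proof.
\end{proof}

\subsection{Lower bound}

Given $h$, a {\it $y$-accident\/} is either a $2$-cluster, or a pair of distinct sites at horizontal distance at most $2D$, one of which is in row $y$.

\begin{lemma}\label{lem-II-witness}
Let $1\le i\le q$. If $A$ reaches level $i$ in a strip $J$ of height at most $h$, then for some $y$ the set $A$ contains two seeds in row $y$, a $y$-accident, and $i-1$ further seeds, all pairwise disjoint.
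\end{lemma}

\begin{proof}
Let $i=1$. Call the cosets of $2L\bZ\times\{0\}$ {\it tracks}. Each seed lies in one track, and (R1) acts within tracks. Every other production has $W_0$ or $M$ in its input. As $A$ reaches level $1$, it must generate a translate of $W_0$ or of $M$ by (R1) alone. Translate $A$ and $J$ so that this is $W_0$ or $M$ itself. Each of these two sets is a union of two seeds in different tracks of row $0$, and each of the two tracks must contain a seed of $A$. In either case, these two seeds of $A$ lie in
$$\Omega_0=(J\cap\Lambda_0)\cup\left(\{d_1,3d_1\}+2L\bZ\right),$$
where the second set lies in row $0$. It remains to find a $0$-accident in $A'=A\setminus\Omega_0$.

Suppose that there is none. Apply Lemma~\ref{lem-machines} at level $0$, where $Q$ is the set of all $v\in\Lambda_0$ in row $0$ with $v+d_1S\subseteq A'$. Let $\Omega=\Omega_0\cup\Omega'\supseteq A$. Since $\Omega_0$ is a union of tracks, (b) shows that every seed in $\Omega$ lies in $\Omega_0$. This has two consequences.
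\begin{itemize}
\item If $v+W_0\subseteq\Omega$, then $v\in\Lambda_0$. Indeed, $v+W_0$ has seeds in two tracks of one coset of $\Lambda_0$, while $\Omega_0$ has at most one track in each coset other than $\Lambda_0$.
\item If $v+M\subseteq\Omega$, then $v\in\Lambda_0$ and $v_2=0$. Indeed, $v_1+d_1$ and $v_1+3d_1$ must both lie in $\{0,d_1,3d_1\}$ modulo $L=Nd_1$. As $N\ge8$, this forces $v_1\in L\bZ$, and then $v_2=0$.
\end{itemize}
By the first, $\Omega$ contains no translate of $W_1$, so (R3) and the productions (U$_j$) cannot be applied. Whatever (R1), (R2) and (M) produce in $J$ lies in $\Omega_0$. The remaining productions can only be applied when translated by some $v\in J\cap\Lambda_0$, with $v_2=0$ in the case of (S$'$). The sets $\Lambda_0+d_1S$, $\Lambda_0+d_1F$ and $\Lambda_0+d_1E_a$ are disjoint from $\Omega_0$. So (S$'$), (F$_0$) and (C$_0$) add nothing to $\Omega$, by (a), (c) and (d) respectively. Thus $\Omega$ is inert in $J$, and $A$ does not reach level $1$, a contradiction.

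Now assume the claim for some $1\le i<q$, and let $A$ reach level $i+1$. By Lemma~\ref{lem-coset}, we may assume that $A\cap\Lambda_i$ reaches level $i$. It suffices to find a seed in $A\setminus\Lambda_i$. If there is none, all seeds of $\Omega=(J\cap\Lambda_i)\cup A$ lie in $\Lambda_i$. The set $W_{i+1}$, and the inputs of (R3) and of (U$_j$) for $j\ge i$, have seeds in more than one coset of $\Lambda_i$, so $\Omega$ contains no translate of any of them. All other productions have input and output in $\Lambda_i$, and so can only be applied inside $\Lambda_i$. Hence $\Omega$ is inert in $J$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem-II-low}
If $x<\gamma$ is close enough to $\gamma$, then $T>n/R$ with high probability.
\end{lemma}

\begin{proof}
As $nup^2=u^2p\le p^\eta$, we may take $h$ from Lemma~\ref{lem-confine}. Consider the configurations in Lemma~\ref{lem-II-witness} with $i=q$ that lie in $B_n$, within $h$ rows of row $y$. Choose in turn the row $y$, its two seeds, the $y$-accident, and the other seeds. The expected number of such configurations that are black is
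$$\cO\left(n\cdot(np^2)^2\cdot nDhp^2\cdot(nhp^2)^{q-1}\right)\le\mu\kappa\,p^{o(1)}\to0.$$
The claim follows from Lemmas~\ref{lem-confine} and~\ref{lem-II-witness}.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Every critical power belongs to the stated set, by Lemma~\ref{lem-lc} and Theorem~\ref{thm-rigid}. The values $m/(m+1)$ are attained by (\ref{eq-discrete}), and positive multiples of $1/2$ by Lemma~\ref{lem-half}. Let $\gamma>1$ be limit computable, with $2\gamma\notin\bZ$.

Assume first that $\gamma\notin[4/3,3/2)$, and let $k=\lfloor2\gamma\rfloor$. Then $0<2\gamma-k<1$. Also $3\gamma<2k$: for $k=2$ this is our assumption, and for $k\ge3$ we have $\gamma<(k+1)/2\le2k/3$. Choose $q$ so large that $2\gamma-k<q/(q+1)$ and
$$b=\frac{(2k-3\gamma)-(2\gamma-k)/q}{\gamma-1}>0.$$
Then (\ref{eq-gamma-I}) and the hypothesis of Proposition~\ref{prop-I} hold.

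If $\gamma\in[4/3,3/2)$, choose $q\ge1$ so that
$$\frac q{2q+1}\le\gamma-1<\frac{q+1}{2q+3},\qquad\text{and put}\qquad b=\frac{q+1}{\gamma-1}-2q-3.$$
Then $0<b\le1/q$, so (\ref{eq-gamma-II}) and the hypothesis of Proposition~\ref{prop-II} hold.

In both cases $b$ is limit computable, so by Lemma~\ref{lem-adm} it is the limit of an admissible sequence. Build the rule of the appropriate type from this sequence. Then $b(1/p)\to b$ along every sequence $p\to0$, and the critical power is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-osc}]
Pick an irrational $\gamma\in I$, and choose the type and the parameters as in the previous proof. Write $\Gamma(b)$ for the right-hand side of (\ref{eq-gamma-I}) or (\ref{eq-gamma-II}), according to the type. It is a continuous and strictly decreasing function of $b$. The value of $b$ that corresponds to $\gamma$ is irrational, and so differs from $1$ and from $1/q$. We can thus find rationals $b'<b''$ around it, on the same side of $1$, such that $\Gamma([b',b''])\subseteq I$ and the hypothesis of the relevant proposition holds throughout $[b',b'']$.

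Build the rule from the oscillating sequence of Lemma~\ref{lem-adm}. Every sequence $p\to0$ has a subsequence on which $b(1/p)$ converges, and the proposition applies to this subsequence. Therefore, as $p\to0$,
$$\frac{\log T}{\log(1/p)}-\Gamma\big(b(1/p)\big)\to0\quad\text{in probability.}$$
It follows that $\gamma_-=\Gamma(b'')<\Gamma(b')=\gamma_+$.

For the explicit example, take type I with $k=2$, $q=1$ and $[b',b'']=[1,3]$. Then $\Gamma(b)=1+1/(5+b)$, and $0<2\Gamma(b)-2\le1/3<1/2$ on this interval. The same argument gives $\gamma_-=9/8$ and $\gamma_+=7/6$.
\end{proof}

\section{Open Problems}\label{sec-open}

\begin{enumerate}
\item Which pairs $(\gamma_-,\gamma_+)$ occur for supercritical rules on $\bZ^2$?
\item Which numbers are {\it pure\/} critical powers? Our estimates for rules of types I and II leave factors of $p^{o(1)}$ undetermined.
\item Which critical powers occur for rules that are invariant under all symmetries of the square lattice? Which occur for threshold growth with an arbitrary symmetric neighborhood?
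\item What is the set of critical powers on $\bZ^d$ for $d\ge3$? It contains the set in Theorem~\ref{thm-main}, and the proof of Lemma~\ref{lem-lc} still applies, so only the part below $1$ is in question.
\end{enumerate}

\end{document}
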